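# A domain with one hole in which every Neumann eigenfunction has an interior "hot spot"

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct a bounded planar domain with one hole in which all Neumann eigenvalues are simple and every nonconstant eigenfunction, taken with a suitable sign, attains its strict maximum at an interior point. With infinitely many holes, the same can be achieved for the maximum and the minimum together. In the second domain, the hottest and coldest points converge to interior points for every bounded nonconstant initial temperature.

## 1. Introduction

Rauch's "hot spots" conjecture of 1974 predicts that the hottest and coldest points of an insulated body typically drift to its boundary. In spectral terms, the second Neumann eigenfunction should take its extreme values there. Burdzy and Werner (1999) found a planar domain with two holes in which the second eigenvalue is simple and the eigenfunction has a strict interior maximum. We show that a domain with one hole can have this property for all nonconstant eigenfunctions at once.

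The Neumann Laplacian of a bounded domain $D$ is the operator associated with the form $\int_D|\nabla f|^2$ on $H^1(D)$. When its spectrum is discrete, we write $0=\mu_1<\mu_2\le\dots$ for the eigenvalues and $\varphi_1,\varphi_2,\dots$ for the eigenfunctions.

THEOREM 1. *There is a planar domain $D$, bounded by two disjoint Jordan curves, whose Neumann spectrum is discrete and simple and whose eigenfunctions are continuous on $\overline D$, with the following property. For every $k\ge2$, one of $\varphi_k$ and $-\varphi_k$ attains its strict maximum over $\overline D$ at an interior point.*

THEOREM 2. *There is a bounded planar domain $D$ with infinitely many holes, whose Neumann spectrum is discrete and simple and whose eigenfunctions are continuous on $\overline D$, such that every $\varphi_k$, $k\ge2$, attains both its strict maximum and its strict minimum at interior points.*

COROLLARY. *Consider the Neumann heat equation with any bounded nonconstant initial temperature. In the domain of Theorem 2, the hottest and the coldest points converge to interior points as $t\to\infty$. In the domain of Theorem 1, this holds for at least one of the two.*

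These domains are Lipschitz away from a single boundary point. For finitely many eigenfunctions we obtain both extremes with one hole and an analytic boundary.

THEOREM 3. *For every $N$ there is a domain bounded by two analytic Jordan curves in which $\mu_2,\dots,\mu_{2N+1}$ are simple and each of $\varphi_2,\dots,\varphi_{2N+1}$ attains its maximum and its minimum only at interior points.*

We have not been able to combine the strongest features of the three theorems.

*Problem* 1. Does the conclusion of Theorem 2 hold in some domain with finitely many holes?

The earlier counterexamples known to us concern $\varphi_2$ alone. Bass and Burdzy (2000) placed both of its extremes in the interior, and Burdzy (2005) did so with one hole. Dai, Sun and Zhang (2026) obtained such examples with analytic boundary and arbitrarily large $\mu_3/\mu_2$. De Dios Pont, Hsu and Taylor (2025) found the sharp bound for the ratio of the interior maximum to the boundary maximum. Individual higher eigenfunctions often have interior extremes, as the radial ones in a disc do. But the disc also has infinitely many eigenfunctions whose extremes lie only on the boundary.

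The hole in Theorem 1 cannot be removed. OpenAI (2026) proved the conjecture for smooth simply connected planar domains. Burdzy (2026) and Bañuelos (2026) deduced its non-strict form for bounded simply connected domains with discrete spectrum and simple $\mu_2$. Our proofs do not use these results.

The idea of a hub cooled through thin channels is due to Burdzy and Werner. The use of a waist, which makes two channels suffice, is due to Burdzy (2005). Rooms and passages are a standard tool for controlling Neumann spectra; see Colin de Verdière (1987), Hempel, Seco and Simon (1991), and Cardone and Khrabustovskyi (2022).

## 2. Domain construction

We begin with an informal description. Attach a tiny room to a domain by a thin channel. If the frequency of the room is close to an eigenvalue, the eigenfunction is greatly amplified in the room. If the room has a waist and loses heat equally through two opposite channels, its hottest point is interior. To avoid making a hole, we let the second channel lead to a dead end. This creates a new eigenfunction with a lower eigenvalue, one of whose extremes lies in the dead end. We steer its other extreme into the waist of another room, and then repeat the procedure.

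We say that a function has a *peak* if it attains its supremum at exactly one point, this point is interior, and the Hessian there is negative definite. A peak survives perturbations that are small uniformly, and locally in $C^2$.

For a bounded Lipschitz domain $\Omega$ and a number $\mu$ outside its spectrum, let $G^\Omega_\mu(x,y)$ be the kernel of $(-\Delta-\mu)^{-1}$. Let $G^\Omega=\lim_{\mu\to0}(G_\mu^\Omega+1/(\mu|\Omega|))$ be the Neumann function with mean zero. We use the following standard facts. These kernels are continuous on $\overline\Omega\times\overline\Omega$ off the diagonal, are bounded by $C(1+|\log|x-y||)$, and tend to $+\infty$ as $|x-y|\to0$. The difference $G^\Omega_\mu-G^\Omega_{\mu'}$ tends to $0$ uniformly as $\mu'\to\mu$, and the limit defining $G^\Omega$ is uniform. Eigenfunctions are continuous on $\overline\Omega$.

We need two special rooms, a *hub* $H$ and a *ring* $Q$.

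LEMMA 1. (i) *There is a Lipschitz Jordan domain $H$ lying between two parallel lines, with boundary points $h_0,h_1$ on these lines, such that $\overline{h_0h_1}$ is perpendicular to them and $\partial H$ is straight near $h_0$ and $h_1$. For some $\theta_0\in(0,1/2)$, the function $-(1-\theta)G^H(\cdot,h_0)-\theta G^H(\cdot,h_1)$ has a peak whenever $|\theta-1/2|<\theta_0$.*

(ii) *There are a domain $Q$, bounded by two analytic Jordan curves, and a point $h_2\in\overline Q$ farthest from the origin, such that $-G^Q(\cdot,h_2)$ has a peak.*

*Proof.* Write $z=x+iy$. Let $\rho$ be a smooth positive weight on the strip $|y|\le1$, $2\pi$-periodic in $x$, with mean $\bar\rho$. Let $P_\rho$ be the periodic mean-zero Neumann solution of $-\Delta P_\rho=\rho-\bar\rho$, and put $V_\rho=P_\rho-\bar\rho x^2/2$. For $\rho_0=|1-\varepsilon\cos z|^2$ we have, in $C^2$,
$$P_{\rho_0}=-\varepsilon W(y)\cos x+O(\varepsilon^2),\qquad W(y)=(1+\coth1)\cosh y-y\sinh y .$$
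Here $W''(0)>0$, and $W'(y)=(\tanh y/\tanh1-y)\cosh y>0$ on $(0,1)$. The function $V_{\rho_0}$ is even in both variables. For small $\varepsilon$ it is strictly concave in $x$, and its restriction to $x=0$ has a peak at $y=0$. Hence $V_{\rho_0}$ has a peak at the origin. We fix a small $\varepsilon>0$.

Let $Z_n=(\mathbf R/2\pi n\mathbf Z)\times(-1,1)$, and let $\rho$ be either $\rho_0$ or $\rho_n=e^{-2y/n}\rho_0$. Consider the Neumann solution of $-\Delta v=\rho-4\pi n\bar\rho\,\delta_{\pi n+iy_0}$ on $Z_n$. Up to a constant, it is given for $|x|\le\pi n$ by
$$v=V_\rho-4\pi n\bar\rho\sum_{m\text{ odd}}r(x-\pi nm,y),$$
$$r(x,y)=\sum_{k\ge1}\frac{e^{-k\pi|x|/2}}{k\pi}\cos\frac{k\pi(y+1)}2\cos\frac{k\pi(y_0+1)}2 .$$
The only singularity of $r$ is a positive logarithmic pole, and $r$ decays exponentially with its derivatives. So $v-V_\rho\to0$ in $C^2$ on $|x|\le\pi n/2$ as $n\to\infty$. Elsewhere $v\le-cn^2+Cn$. Since $\rho_n\to\rho_0$ smoothly, $v$ has a peak for large $n$.

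The map $z-\varepsilon\sin z$ is univalent on the strip, because its derivative has positive real part. Let $H$ be the image of $(-\pi n,\pi n)\times(-1,1)$, with $h_0=-\pi n$ and $h_1=\pi n$. For $\rho=\rho_0$ and $y_0=0$, the image of $v$ is $-\frac12|H|(G^H(\cdot,h_0)+G^H(\cdot,h_1))$ plus a constant. This proves (i) for $\theta=1/2$, and hence for nearby $\theta$.

For (ii), put
$$\Phi(z)=-in\,e^{iz/n}\Big(1-\frac{\varepsilon e^{iz}}{2(n+1)}+\frac{\varepsilon e^{-iz}}{2(n-1)}\Big),\qquad\Phi'(z)=e^{iz/n}(1-\varepsilon\cos z).$$
We have $\Phi=-in\,e^{i\zeta/n}$, where $\zeta(z)-z$ is $2\pi$-periodic and $\zeta'=1+O(\varepsilon)$. Thus $\Phi$ is univalent on $\overline{Z_n}$, and $|\Phi'|^2=\rho_n$. The outer boundary corresponds to $y=-1$. There $|\Phi|^2$ is proportional to $(1-(a-b)\cos x)^2+(a+b)^2\sin^2x$, with $a=\varepsilon e/(2n+2)$ and $b=\varepsilon e^{-1}/(2n-2)$. For large $n$ this is decreasing in $\cos x$. Take $n$ large and odd, $Q=\Phi(Z_n)$, $y_0=-1$ and $h_2=\Phi(\pi n-i)$. □

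We now define a *resonator* with *frequencies* $\nu,\nu'$, where $\nu'>2\nu>0$. Put
$$m_1=|H|,\qquad m_2=m_1\frac{\nu'-2\nu}{4\nu},\qquad c_1=\frac{m_1\nu'}2,\qquad c_2=2\nu m_2 .$$
Let $E$ be a disc or a copy of $Q$, scaled to have area $m_2$. In a disc, $h_2$ denotes any boundary point.

A *free arc* of a Lipschitz domain $D$ is a smooth boundary arc along which $D$ is locally convex. Let $p$ be a point of a free arc, and choose coordinates with origin $p$ and outer normal pointing upwards. For small $s>0$ let $\ell=s^5$. Place a copy of $sH$ with $h_0$ at $(0,\ell)$ and $h_1$ vertically above it. Place a copy of $sE$ with $h_2$ as its lowest point, at distance $\ell$ above $h_1$. Join $D$ to the hub, and the hub to the end, by vertical channels of widths $c_1s^2\ell$ and $c_2s^2\ell$, centered on the vertical axis.

We call $D$, the hub and the end *rooms* $0$, $1$ and $2$, and we call $p,h_0,h_1,h_2$ the *contact points*. A *neck* is a channel together with the parts of the two adjoining rooms within distance $s^2$ of its contact points. The two circular arcs bounding a neck are its *rims*. The resonator consists of rooms 1 and 2 and both necks. The enlarged domain is Lipschitz, and it has no new hole if $E$ is a disc.

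The limiting values $a_j$ of a solution of $-\Delta\varphi=\mu\varphi$ in the three rooms will satisfy
$$c_1(a_1-a_0)+c_2(a_1-a_2)=\mu m_1a_1,\qquad c_2(a_2-a_1)=\mu m_2a_2. \tag{1}$$
If $\mu\ne\nu,\nu'$, the solution is $a_j=A_j(\mu)a_0$, where
$$A_2(\mu)=\frac1{(1-\mu/\nu)(1-\mu/\nu')},\qquad A_1(\mu)=\Big(1-\frac\mu{2\nu}\Big)A_2(\mu).$$
Note that
$$A_1,A_2>1\ \text{ if }0<\mu<\nu,\qquad A_1A_2<0\ \text{ if }\mu>2\nu,\qquad A_1<0<A_2\ \text{ if }\mu>\nu'. \tag{2}$$
If $\mu$ is one of the frequencies, then $a_0=0$ and $(a_1,a_2)$ is a multiple of a *mode*. The low mode is $(1/2,1)$ and the high mode is $(1,-2\nu/(\nu'-2\nu))$. In all cases, the share of the hub's outflow that goes to the end is
$$\theta(\mu)=\frac{c_2(a_1-a_2)}{\mu m_1a_1}=\frac{\nu'-2\nu}{2(\mu-2\nu)} .$$
We say that the hub is *balanced* at $\mu$ if $|\theta(\mu)-1/2|<\theta_0$. This holds for all $\mu$ near $\nu'$.

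## 3. A small resonator acts like two point masses

Suppose that $-\Delta\varphi=\mu\varphi$ near a resonator, with Neumann conditions, and that $\mu$ stays bounded as $s\to0$. Let $M$ be the supremum of $|\varphi|$ over the resonator, and let $a_1,a_2$ be the means of $\varphi$ over the hub and the end. For a contact point $z$, let $J_z$ be the integral of $\partial_n\varphi$ over the arc of radius $2\ell$ about $z$ in its room, with $n$ pointing towards $z$. This is the flux into that room.

LEMMA 2. *There is a weighted mean $a_0$ of $\varphi$ over the rim in $D$ such that the following statements hold as $s\to0$.*

(i) *In a neck, $\varphi$ lies between its minimum and its maximum over the two rims, up to an error $O(s^4M)$.*

(ii) *The $j$-th neck gives the flux $s^2(c_j(a_j-a_{j-1})+o(M))$ into room $j-1$, and the opposite flux, up to $o(s^2M)$, into room $j$. Equations (1) hold up to $o(M)$.*

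(iii) *If $\Omega$ is room $j\in\{1,2\}$, then in $\Omega$ outside the necks,*
$$\varphi=a_j+\sum_zJ_zG^\Omega(\cdot,z)+o(s^2M)=a_j+o(M).$$

*Proof.* Measure the height $y$ from the middle of a channel. On the reflecting boundary of its neck, the outer normal satisfies $yn_y\le0$. So the function $b=-y^2/2$ has $-\Delta b=1$, $\partial_nb\ge0$ and $b=O(s^4)$ in the neck. The maximum principle applied to $\pm\varphi-|\mu|Mb$ gives (i).

Let $\chi$ be harmonic in the $j$-th neck, equal to $0$ and $1$ on the two rims, with Neumann conditions elsewhere. Its energy $\mathcal E$ is at most $c_js^2$, by comparison with a function that is linear across the rectangular part of the channel. By the Poincaré inequality on dyadic half-annuli and the trace inequality, the means of $\chi$ over the ends of that rectangle differ from $0$ and $1$ by $O((\mathcal E\log(1/s))^{1/2})$. The Cauchy–Schwarz inequality in the rectangle then gives $\mathcal E=(1+o(1))c_js^2$.

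The normal derivative of $\chi$ has constant sign on each rim, and the neck has area $O(s^4)$. Green's identity for $\varphi$ and $\chi$ therefore gives, for the contact points $z,z'$ of the neck,
$$J_z=\mathcal E\,(\bar\varphi_{z'}-\bar\varphi_z)+O(s^4M). \tag{3}$$
Here $\bar\varphi_z$ is the mean over the rim about $z$ with weight $|\partial_n\chi|$. We put $a_0=\bar\varphi_p$. In particular, $J_z=O(s^2M)$.

On the arc of radius $2\ell$ about $z$ we have $|\nabla\varphi|\le CM/\ell$, by the gradient estimate at a smooth Neumann boundary. Hence, for smooth $g$,
$$\int_{\rm arc}(g\,\partial_n\varphi-\varphi\,\partial_ng)=J_z\,g(z)+O\Big(M\ell\sup_{B(z,2\ell)}|\nabla g|\Big). \tag{4}$$
If $g$ is a Green function of the room with pole outside the necks, the same gradient estimate gives $|\nabla g|\le Cs^{-2}\log(1/s)$ in $B(z,2\ell)$. The error in (4) is then $O(Ms^3\log(1/s))$.

Apply Green's identity in $\Omega$, with the discs $B(z,2\ell)$ removed. For $x$ outside the necks we obtain
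$$\varphi(x)=a_j+\mu\int_\Omega G^\Omega(x,y)\varphi(y)\,dy+\sum_zJ_zG^\Omega(x,z)+o(s^2M).$$
Since $\int|G^\Omega(x,y)|\,dy=O(s^2)$, this shows first that $\varphi=a_j+O(Ms^2\log(1/s))$ outside the necks. As $G^\Omega$ has mean zero, the integral is then $o(s^2M)$. This proves (iii).

The formulas for the fluxes now follow from (3). Integrating the equation over $\Omega$ gives $-\sum_zJ_z=s^2(\mu m_ja_j+o(M))$, which completes (ii). □

## 4. Eigenfunctions of the enlarged domain

Let $D_s$ be obtained from $D$ by attaching resonators $R_1,\dots,R_N$, all of size $s$, at distinct points $p_1,\dots,p_N$ of a free arc. Assume that their $2N$ frequencies are distinct and are not eigenvalues of $D$. We write $G_\mu=G^D_\mu$.

The *extension* of a function $f$ on $\overline D$ at $\mu$ equals $f$ on $D$ and equals the constant $f(p_i)A_j^{R_i}(\mu)$ on room $j$ of $R_i$. Convergence below means that the difference tends to zero uniformly outside the necks. The necks are controlled by Lemma 2(i).

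LEMMA 3. *The following statements hold as $s\to0$.*

(a) *The eigenvalues of $D_s$ converge, with multiplicities, to the eigenvalues of $D$ together with the $2N$ frequencies.*

(b) *If $\lambda$ is a simple eigenvalue of $D$ with eigenfunction $u$, the corresponding eigenfunction of $D_s$, suitably normalized, converges to the extension of $u$ at $\lambda$.*

(c) *If $\mu$ is a frequency of $R_i$ with mode $(a_1,a_2)$, the corresponding eigenfunction converges to $a_j$ on the rooms of $R_i$ and to $0$ elsewhere. After division by $(c_1a_1+o(1))s^2$, it converges outside $R_i$ to the extension of $G_\mu(\cdot,p_i)$.*

(d) *If $\mu$ is not in the limiting spectrum and $q\ne p_1,\dots,p_N$ lies on the free arc, then $G_\mu^{D_s}(\cdot,q)$ converges to the extension of $G_\mu(\cdot,q)$.*

(e) *Suppose that $N=1$, that $\lambda\in(0,\nu)$ is a multiple eigenvalue of $D$, and that some corresponding eigenfunction is nonzero at $p_1$. Then, for small $s$, the eigenvalues converging to $\lambda$ are not all equal.*

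*Proof.* Let $M_i$ be the quantity $M$ for $R_i$, and suppose that $-\Delta\varphi=\mu_s\varphi$ in $D_s$. Let $\lambda$ lie outside the spectrum of $D$. Green's identity and (4) give, in $D$ outside the necks,
$$\varphi=(\mu_s-\lambda)\int G_\lambda(\cdot,y)\varphi(y)\,dy+\sum_i\Big(J_{p_i}G_\lambda(\cdot,p_i)+o(s^2M_i)\Big). \tag{5}$$
The integral is over $D$ with the discs $B(p_i,2\ell)$ removed.

Consider eigenfunctions with $\sup|\varphi|=1$ and $\mu_s\to\mu$. By (5) with $\lambda=-1$, a subsequence converges on $D$ to a continuous function $u$, which is either zero or an eigenfunction for $\mu$. By Lemma 2, the values on each resonator converge, along a further subsequence, to a solution of (1) with $a_0=u(p_i)$. By Lemma 2(i), the limit is not identically zero.

If $\mu$ is not a frequency, the limit is the extension of $u$. Hence $u\ne0$ and $\mu$ is an eigenvalue of $D$. Orthogonal eigenfunctions have orthogonal limits, so the number of eigenvalues converging to $\mu$ is at most its multiplicity.

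If $\mu$ is a frequency of $R_i$, then $u=0$, and the limit is a multiple of the mode on $R_i$ and vanishes elsewhere. Normalize it to be the mode, and use (5) with $\lambda=\mu_s$. For $k\ne i$, Lemma 2 bounds $M_k$ by a constant times the maximum of $|\varphi|$ on the rim about $p_k$. By (5), that maximum is at most $Cs^2(1+M_k\log(1/s))$. So $M_k=O(s^2)$ and $J_{p_k}=O(s^4)$, while $J_{p_i}=(c_1a_1+o(1))s^2$. This gives the limits stated in (c). It also shows that the $L^2$ norm of $\varphi$ is asymptotically carried by the rooms of $R_i$. Two such functions cannot be orthogonal, so at most one eigenvalue converges to $\mu$.

For the opposite bound we use test functions of two kinds. An eigenfunction of $D$ is made constant near each $p_i$, by a change that is small in $H^1(D)$, and is extended by these constants. A mode is taken constant on the two small rooms, zero in $D$, and is interpolated in the necks by the functions $\chi$. These test functions are asymptotically orthogonal, both in $L^2$ and in energy, and their Rayleigh quotients converge to the limiting eigenvalues. The min-max principle completes the proof of (a), (b) and (c).

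For (d), formula (5) with $\lambda=\mu_s=\mu$ holds with the additional term $G_\mu(\cdot,q)$. The argument used for (c) gives $\max M_k\le C+o(\max M_k)$. So all $M_k$ are bounded, and (d) follows.

For (e), suppose that eigenfunctions $\varphi$ converge to an eigenfunction $u$ for $\lambda$. By (4) with $g=u$, and Lemma 2(ii),
$$\frac{\mu_s-\lambda}{s^2}\longrightarrow-c_1\big(A_1(\lambda)-1\big)\frac{u(p_1)^2}{\int_Du^2}.$$
If the eigenvalues were all equal along a sequence $s\to0$, then along a subsequence every $u$ in the eigenspace would be such a limit. Since $A_1(\lambda)>1$, the ratio $u(p_1)^2/\int u^2$ would not depend on $u$. But some eigenfunctions vanish at $p_1$ and some do not. □

LEMMA 4. *Consider one of the limits in Lemma 3(b)–(d), with either sign, at a value $\mu>0$. Suppose that its supremum is finite and is attained in only one room, which is*

- *the room $D$, where the limit has a peak, or*
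- *a ring, or*
- *a hub balanced at $\mu$.*

*Then the approximating function has a peak for small $s$.*

We use the second limit in (c) only for a low mode and with the minus sign. Its value on $R_i$ is then understood to be $-\infty$.

*Proof.* The first case follows from interior elliptic estimates and Lemma 2(i).

In the other cases, (1) shows that the largest value $a_j$ is positive. For a hub, Lemma 2(ii) and (iii) show that $s^{-2}(\varphi-\text{mean})$, transferred to $H$, equals
$$-(\mu m_1a_1+o(1))\big[(1-\theta)G^H(\cdot,h_0)+\theta G^H(\cdot,h_1)\big]+o(1),\qquad\theta\to\theta(\mu).$$
For a ring, it equals $-(\mu m_2a_2+o(1))G^E(\cdot,h_2)+o(1)$. The convergence holds locally in $C^2$, by interior estimates, so Lemma 1 gives a peak in the room. These functions tend to $-\infty$ on the rims, so by Lemma 2(i) the adjacent necks carry smaller values. The other rooms and necks carry smaller values already in the limit. □

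## 5. Every eigenfunction can be given a peak

For Theorem 1 all ends will be discs, and for Theorem 2 all ends will be rings.

A *stage* consists of a Lipschitz domain $D$, a point $q$ on a free arc, numbers $\alpha,\Lambda$ and an interval $I=[\beta,\gamma]$, with $0<3\alpha<\beta<\gamma<\Lambda/3$. The set
$$F=\{\alpha\}\cup I\cup[\Lambda,\infty)$$
will contain the frequencies of all later resonators. For $\mu\notin F$, the numbers $A_j(\mu)$ are bounded, and continuous in $\mu$, uniformly over all pairs of frequencies in $F$. We call an eigenfunction $f$ with eigenvalue $\mu\notin F$ *safe* if it has a peak and
$$\sup f(q)A_j(\mu)<\max f,$$
where the supremum is over $j=1,2$ and all pairs of frequencies in $F$. The inequality survives small changes of $q$, $f$ and $\mu$. A stage must satisfy three conditions.

(S1) The eigenvalues in $(0,\Lambda)$ are simple, and no eigenvalue lies in $\{\alpha\}\cup I\cup\{\Lambda\}$.

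(S2) For each eigenvalue in $(0,\Lambda)$, at least one sign of the eigenfunction is *marked*; for Theorem 2, both signs are. Marked functions are safe.

(S3) The function $-G_\alpha(\cdot,q)$ has a peak.

For a first stage take $D=Q$ and $q=h_2$. By Lemma 1(ii), condition (S3) holds for small $\alpha$, and we can choose $I$ and $\Lambda$ below $\mu_2(Q)$.

LEMMA 5. *From any stage we can pass to a stage $(D^*,q^*,\alpha^*,I^*,\Lambda^*)$, with $\alpha^*\in I$ and $F^*\subset F$, by attaching finitely many resonators with frequencies in $F$. The resonators can be arbitrarily small, and they and $q^*$ can be arbitrarily close to $q$. The successors of marked functions, given by Lemma 3(b), are marked. Moreover, $D^*$ has a new eigenfunction, with eigenvalue near $\alpha$, that does not vanish at $q^*$.*

*Proof.* Choose an interval $I^*=[\beta^*,\gamma^*]\subset(\Lambda,\infty)$ and a number $\Lambda^*>3\gamma^*$, both avoiding the spectrum of $D$.

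An eigenfunction cannot vanish on a smooth boundary arc. Otherwise its extension by zero would solve the equation across the arc and would be analytic. We may therefore choose attachment points, as close to $q$ as we like, at which a given eigenfunction is nonzero.

*Step* 1. We first make the eigenvalues in $(\Lambda,\Lambda^*)$ simple. If one of them is multiple, attach a resonator with both frequencies above $\Lambda^*$, at a point $p$ near $q$ to which Lemma 3(e) applies.

For small $s$, conditions (S1) and (S2) persist, by safety and Lemmas 3 and 4. So does (S3), because $G_\alpha(p,q)>0$ and (2) give $-G_\alpha(p,q)A_j(\alpha)<-G_\alpha(p,q)$. The set $I^*\cup\{\Lambda^*\}$ still avoids the spectrum. The total multiplicity in $(\Lambda,\Lambda^*)$ is unchanged, and the number of distinct eigenvalues there increases.

After finitely many repetitions we obtain a domain, still called $D$, whose eigenvalues $\lambda_1,\dots,\lambda_N$ in $(\Lambda,\Lambda^*)$ are simple. Let $u_1,\dots,u_N$ be the eigenfunctions.

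*Step* 2. We now choose the resonators. One, called $R_0$, is attached at $q$ and has frequencies $\alpha,\beta$. Choose $\beta<\nu_1<\dots<\nu_{N+1}$ in $I$, so close to $\beta$ that the hub of $R_0$ is balanced at each $\nu_i$. For $1\le i\le N$, the resonator $R_i$ has frequencies $\nu_i$ and $\lambda_i+\eta$ and is attached at a point $p_i$. The small number $\eta>0$ will be chosen in Step 3. We put $\alpha^*=\nu_{N+1}$ and $q^*=p_{N+1}$.

The points $p_1,\dots,p_{N+1}$ are chosen successively, each much closer to $q$ than the previous one. We require that $u_i(p_i)\ne0$ for $i\le N$, that $G_\alpha(p_i,q)>0$, and that the marked functions satisfy the safety inequality at each $p_i$.

Let $g_i=-G_{\nu_i}(\cdot,p_i)$. We claim that the points can also be chosen so that, for every $i\le N+1$, the extension of $g_i$ at $\nu_i$ to the resonators other than $R_i$ takes its largest value only on the hub of $R_0$, whatever the value of $\eta$. Indeed, fix $p_1,\dots,p_{i-1}$ and let $p_i\to q$. Then:

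- The values of $g_i$ on $D$ are bounded above, and its values on $R_1,\dots,R_{i-1}$ are bounded, uniformly in $\eta$.
- We have $g_i(q)\to-\infty$. Since $\nu_i>\beta$, (2) shows that the value on the hub of $R_0$ tends to $+\infty$ and that the value on its end is negative.

Fix $p_i$ accordingly, and take all later points so close to $q$ that $g_i$ is negative at them. For $k>i$ we have $\nu_i<\nu_k$, so the values on $R_k$ are negative by (2). This proves the claim.

*Step* 3. As $\eta\to0$, the hub of $R_i$ becomes balanced at $\lambda_i$. The values of the extension of $u_i$ on the two rooms of $R_i$ have opposite signs and tend to infinity. All its other values stay bounded. The numbers $u_i(q^*)A_j(\lambda_i)$, for frequencies in $F^*$, do not depend on $\eta$.

Fix $\eta$ so small that, for each $i$, the two values on $R_i$ exceed all these other numbers in absolute value. We also require the numbers $\lambda_i+\eta$ to be distinct, to be less than $\Lambda^*$, and to avoid $I^*$ and the spectrum of $D$. Now attach $R_0,\dots,R_N$ with a small size $s$, and call the result $D^*$.

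*Step* 4. We verify the three conditions. By Lemma 3(a), the eigenvalues of $D^*$ in $(0,\Lambda^*)$ are close to the old eigenvalues below $\Lambda$ and to the numbers
$$\lambda_i,\qquad\beta,\quad\lambda_i+\eta,\qquad\alpha,\quad\nu_i\qquad(1\le i\le N).$$
These are all distinct and lie outside $F^*$, so (S1) holds. Condition (S3) follows from Lemma 3(d), Lemma 4 and the claim in Step 2 with $i=N+1$. For (S2) we apply Lemma 4 in four cases.

*Old marked functions.* They keep their peaks by safety. They remain safe because $F^*\subset F$ and $q^*$ is close to $q$.

*The successors of $u_i$.* By Step 3, one sign has a peak in the hub of $R_i$ and is safe. If the end is a ring, the other sign has a peak there and is safe.

*High modes.* The hub is balanced at the high frequency, so the eigenfunction has a peak there. Its negative has a peak in the end if that is a ring. These functions are safe because their value at $q^*$ tends to $0$ with $s$.

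*Low modes.* Let $\varphi$ be the eigenfunction that is positive on the rooms of its own resonator. If the end is a ring, then $\varphi$ has a peak there, and it is safe for the same reason as above. For $-\varphi$ we use the second limit in Lemma 3(c), in both constructions.

For the frequency $\nu_i$, the claim in Step 2 shows that $-\varphi$ has a peak in the hub of $R_0$. For the frequency $\alpha$, it has a peak in $D$ by (S3), since $-G_\alpha(p_i,q)A_j^{R_i}(\alpha)<-G_\alpha(p_i,q)$ for $1\le i\le N$. In both cases $-\varphi(q^*)<0$, and the eigenvalue is less than $\alpha^*=\min F^*$. By (2), all the numbers in the safety condition are negative, while $\max(-\varphi)>0$ because $\varphi$ has mean zero. So $-\varphi$ is safe.

The low mode with frequency $\alpha$ also gives the last assertion of the lemma. □

## 6. The limit domain

*Proof of Theorems* 1 *and* 2. Iterating Lemma 5 gives stages $(D_n,q_n,\alpha_n,I_n,\Lambda_n)$ with $\alpha_{n+1}>3\alpha_n$. We place everything added to $D_n$, and the point $q_{n+1}$, in a disc $B_n$ centered at $q_n$. Its radius is less than $2^{-n}$, and its closure lies in $B_{n-1}$ and misses the earlier resonators. The discs shrink to a point $q_\infty$.

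Let $D=\bigcup_nD_n$. Away from $q_\infty$, this domain coincides locally with some $D_n$. Its outer boundary is obtained from that of $Q$ by replacing disjoint arcs, which accumulate only at $q_\infty$, by disjoint arcs whose diameters tend to zero. It is therefore a Jordan curve. If the ends are discs, the only hole is that of $Q$. If they are rings, there are infinitely many holes.

An eigenfunction of $D_n$ with eigenvalue in $(0,\Lambda_n)$ has a line of successors $f_m$, $m\ge n$. Only finitely many lines exist at each stage. By taking the discs and the resonators small enough, we can therefore ensure the following four properties.

1. The eigenvalues converge along each line, and different lines have different positive limits. Lines that start after stage $n$ have all their eigenvalues above $\alpha_n-1$.
2. We have $|f_{m+1}-f_m|\le2^{-m}$ on $D_m\setminus B_m$. In $B_m$, both $f_m$ and $f_{m+1}$ differ from $f_m(q_m)$ by at most $C_f2^{-m}$. Here we use Lemma 2(i) and the bound $|A_j-1|\le C_f/\alpha_m$, valid for frequencies in $F_m$.
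3. If $f_n$ is marked, there are a closed disc $K\subset D_n$ and numbers $t$ and $\delta>0$ such that, for all $m\ge n$, the Hessian of $f_m$ is at most $-\delta$ on $K$, $\max_Kf_m>t+\delta$, and $f_m<t$ outside $K$. To arrange this, take $t$ above the supremum in the safety condition.
4. If $f_n(q_n)\ne0$, then $|f_m(q_m)|$ stays bounded away from zero.

By property 2, $f_m$ converges uniformly on each $\overline{D_n}$, and the limit $f$ is continuous on $\overline D$, including at $q_\infty$. The energies of the $f_m$ are bounded. So $f\in H^1(D)$, and the weak eigenvalue equation passes to the limit. By property 3, the limit of a marked line has a peak.

It remains to show that there is no other spectrum. Fix $n$. Let $\psi\in H^1(D)$ be orthogonal to the constants and to the limits of the lines present at stage $n$. The projection of $\psi|_{D_m}$ on the corresponding eigenfunctions of $D_m$ tends to zero as $m\to\infty$. All other eigenvalues of $D_m$ exceed $\alpha_n-1$. Letting $m\to\infty$, we obtain
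$$\int_D|\nabla\psi|^2\ge(\alpha_n-1)\int_D\psi^2 .$$
Since $\alpha_n\to\infty$, the spectrum is discrete, and the constants and the limits $f$ form a complete system of eigenfunctions. The eigenvalues are simple by property 1. Both theorems now follow from (S2). □

*Remark.* The domain in Theorem 1 can be made to coincide with any given smooth Jordan domain outside an arbitrarily small disc. Start from that domain instead of $Q$, and give the very first resonator $R_0$ a ring as its end. Its low mode then has a peak in the ring, so (S3) is not needed at the first stage.

*Proof of the corollary.* Let $u(t,x)$ be the temperature. Let $k\ge2$ be the first index for which the coefficient $b_k$ of $\varphi_k$ in the initial temperature is nonzero, and put $v=u-b_1\varphi_1-b_ke^{-\mu_kt}\varphi_k$. Then $v$ is bounded and $\|v(t)\|_2\le Ce^{-\mu_{k+1}t}$.

By Lemma 5 and property 4, there is an eigenfunction $w$ with eigenvalue at least $\mu_{k+1}$ and $w(q_\infty)\ne0$. We may assume that $w\ge1$ on $D\cap B(q_\infty,2r)$ for some $r>0$. Outside $B(q_\infty,r)$ the boundary is Lipschitz, so local parabolic estimates give $|v|\le Ce^{-\mu_{k+1}t}$ there.

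In $D\cap B(q_\infty,2r)$, the function $Ce^{-\mu_{k+1}t}w$ is a Neumann supersolution. For large $C$ it dominates $|v|$ at $t=0$ and near the circle. Testing the equation with the positive part of $\pm v-Ce^{-\mu_{k+1}t}w$ shows that it dominates $|v|$ throughout this set.

Hence $e^{\mu_kt}(u-b_1\varphi_1)\to b_k\varphi_k$ uniformly on $D$. The corollary follows from Theorems 1 and 2. □

## 7. Both extremes in a domain with analytic boundary

*Proof of Theorem* 3. We return to the ring $\Phi(Z_n)$ of Lemma 1, now with $n$ a large multiple of $4\cdot N!$. Its eigenvalue problem is $-\Delta\varphi=\mu\rho_n\varphi$ on $Z_n$. The eigenspaces are spanned by functions $e^{i\kappa x}\psi$, where $\psi$ is $2\pi$-periodic in $x$, $\kappa=j/n$ with $j$ an integer, and $|\kappa|\le1/2$.

By comparison with a constant weight, the first eigenvalue for a given $\kappa$ is at least $c\kappa^2$, and the second is at least $c$. For small $\kappa$, perturbation of the simple eigenvalue $0$ gives, uniformly in $n$,
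$$\mu=\kappa^2/\bar\rho_n+O(\kappa^3),\qquad\psi=1+\mu P_{\rho_n}+O(\kappa^3).$$
So for large $n$ the first $2N$ positive eigenvalues form $N$ double eigenvalues, corresponding to $j=1,\dots,N$. Each has an even and an odd eigenfunction in $x$, namely
$$(1+\mu P_{\rho_n})\cos\kappa x+O(\kappa^3)\qquad\text{and}\qquad(1+\mu P_{\rho_n})\sin\kappa x+O(\kappa^3).$$

Let $\varphi$ be one of these functions or its negative. By the choice of $n$, the points $x_0$ at which its trigonometric factor equals $1$ are multiples of $2\pi$. For fixed $T$ and $|\xi|\le T$,
$$\varphi(x_0+\xi,y)=1+\mu\big(V_{\rho_0}(\xi,y)+o(1)\big).$$
At distance more than $T$ from all such points, $\varphi\le1-\mu(cT^2-C)$. Choose $T$ large, and recall that $V_{\rho_0}$ has a peak at the origin. For large $n$, the value $\varphi(x_0,0)$ then exceeds all the boundary values of $\varphi$.

It remains to split the double eigenvalues. Replace $\Phi'$ by $\Phi'(1+\delta g)$, where $g(z)=\sum_{j=1}^N\cos(2jz/n)$. This function has zero period. For small $\delta$ its primitive is univalent on $\overline{Z_n}$, and the image is bounded by two analytic curves.

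The new weight is still even in $x$, and each eigenvalue under consideration is simple within its parity class. Its derivative at $\delta=0$ is
$$-2\mu\,\frac{\int\rho_n\varphi^2\operatorname{Re}g}{\int\rho_n\varphi^2}.$$
As $n\to\infty$, this is $-\mu(1+o(1))$ for the even eigenfunction and $\mu(1+o(1))$ for the odd one. Fix a large $n$ and then a small $\delta\ne0$. The eigenvalues become simple. The even and odd eigenfunctions depend continuously on $\delta$ in the uniform norm, so the strict inequalities between their interior and boundary extremes persist. □

## References

R. Bañuelos (2026), Hot spots: from smooth to nonsmooth simply connected planar domains, arXiv:2610.32920.

R. Bass and K. Burdzy (2000), Fiber Brownian motion and the "hot spots" problem, *Duke Math. J.* **105**, 25–58.

K. Burdzy (2005), The hot spots problem in planar domains with one hole, *Duke Math. J.* **129**, 481–502.

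K. Burdzy (2026), Removing boundary smoothness from the hot-spots conclusion in the simple-eigenvalue case, arXiv:2610.12622.

K. Burdzy and W. Werner (1999), A counterexample to the "hot spots" conjecture, *Ann. of Math.* **149**, 309–317.

G. Cardone and A. Khrabustovskyi (2022), Spectrum of the Laplacian on a domain perturbed by small resonators, arXiv:2203.01971.

Y. Colin de Verdière (1987), Construction de laplaciens dont une partie finie du spectre est donnée, *Ann. Sci. École Norm. Sup.* **20**, 599–615.

G. Dai, Y. Sun and Y. Zhang (2026), Interior and boundary hot spots in dimensions two and higher, arXiv:2612.20350.

J. de Dios Pont, A. Hsu and M. A. Taylor (2025), Sharp bounds on the failure of the hot spots conjecture, arXiv:2508.16321.

R. Hempel, L. Seco and B. Simon (1991), The essential spectrum of Neumann Laplacians on some bounded singular domains, *J. Funct. Anal.* **102**, 448–483.

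OpenAI (2026), Strict hot spots and absence of interior critical points on smooth simply connected planar domains, preprint.
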